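\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\stab}{Stab}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[E-polynomials by reduction to a torus]{E-polynomials of
$\SL(2,\CC)$-character varieties by reduction to a torus}
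\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 14C30. Secondary: 14D20, 14L24}
\keywords{Character varieties, E-polynomial, commutators, conic bundles}

\begin{document}

\begin{abstract}
We give a short proof of the formulae of Logares, Mu\~noz and Newstead for the
E-polynomials of the $\SL(2,\CC)$-character varieties of a once-punctured curve
of genus $1$ or $2$, for all five types of holonomy. The same proof covers every
genus.

The argument moves the problem from $\SL(2,\CC)$ to a one-dimensional torus by
means of the E-polynomial of a family of conics. It needs no monodromy
computations, no finite fields and no character theory.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a compact Riemann surface of genus $g\ge1$ with one point removed,
and write $G=\SL(2,\CC)$. The representations of $\pi_1(X)$ in $G$ with holonomy
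$\xi\in G$ around the puncture form the variety
 $$
 R_\xi=\Big\{(A_1,B_1,\ldots,A_g,B_g)\in G^{2g}\ \Big|\
 \prod_{i=1}^g[A_i,B_i]=\xi\Big\},
 $$
where $[A,B]=ABA^{-1}B^{-1}$. The associated character variety is
$\cM_\xi=R_\xi/\!/\stab(\xi)$, the stabiliser being taken in $\PGL(2,\CC)$. Up
to conjugation, $\xi$ is one of
 $$
 \pm\Id,\qquad J_\pm=\mat{\pm1}{1}{0}{\pm1},\qquad
 \xi_\lambda=\mat{\lambda}{0}{0}{\lambda^{-1}}\quad(\lambda\ne0,\pm1).
 $$
The stabiliser of $J_\pm$ is not reductive, and $\cM_{J_\pm}$ is understood, as
in \cite{LMN}, to be the space of orbits.

Two methods are available for finding the E-polynomials $e(\cM_\xi)$. The
geometric one is due to Logares, Mu\~noz and Newstead \cite{LMN}, who settled
$g=1$ and $g=2$. They stratify the fibres of the commutator map, follow the
monodromy of each stratum, and then stratify afresh for each holonomy in genus
$2$. Mart\'{\i}nez and Mu\~noz \cite{MM} reached all genera by a recursion on
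eight polynomials, which takes the low genus results as input.
Gonz\'alez-Prieto \cite{GP} recast that recursion as a topological quantum field
theory built from Grothendieck rings of varieties.

The arithmetic method goes back to Hausel and Rodriguez-Villegas \cite{HRV}. It
was applied to $\cM_{-\Id}$ by Mereb \cite{Me}, to $\cM_{\Id}$ by Baraglia and
Hekmati \cite{BH} and to $\cM_{\xi_\lambda}$ by Camb\`o \cite{Cam}. These
calculations are much shorter, and are the simplest known to us. They rest,
however, on three substantial results: the formula of Frobenius, the character
table of $\SL(2,\FF_q)$, and the theorem of Katz \cite[Appendix]{HRV}, which
uses $p$-adic Hodge theory to turn point counts into E-polynomials.

Here we give one argument for all five holonomies, which dispenses with these
three results as well as with the stratifications and monodromy computations
of \cite{LMN}. It proves the following statements
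\cite[Theorems 1.1 and 1.2]{LMN}, in which $q=uv$.

\begin{thm}\label{thm:g1}
For $g=1$ one has
\begin{align*}
 e(\cM_{\Id})&=q^2+1,\\
 e(\cM_{-\Id})&=1,\\
 e(\cM_{J_+})&=q^2-2q-3,\\
 e(\cM_{J_-})&=q^2+3q,\\
 e(\cM_{\xi_\lambda})&=q^2+4q+1.
\end{align*}
\end{thm}

\begin{thm}\label{thm:g2}
For $g=2$ one has
\begin{align*}
 e(\cM_{\Id})&=q^6+17q^4+q^2+1,\\
 e(\cM_{-\Id})&=q^6-2q^4-30q^3-2q^2+1,\\
 e(\cM_{J_+})&=q^8-3q^6-4q^5-39q^4-4q^3-15q^2,\\
 e(\cM_{J_-})&=q^8-3q^6+15q^5+6q^4+45q^3,\\
 e(\cM_{\xi_\lambda})&=q^8+q^7-2q^6+13q^5-26q^4+13q^3-2q^2+q+1.
\end{align*}
\end{thm}

Adding a handle to $X$ is a convolution on $G$. The main point is that, for
$\tr\xi\ne\pm2$, the matrices $Y\in G$ with given $\tr Y$ and $\tr(Y^{-1}\xi)$
form a conic, which degenerates exactly when it meets the maximal torus through
$\xi$. Convolution on $G$ can therefore be replaced by convolution on a torus.
There a handle becomes a combination of three evident idempotents, and its
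powers can be written down at once. Genus $2$ plays no special role, so we also
recover the formulae of \cite{MM} for every $g$. The results of \cite{LMN} on
individual Hodge numbers are not considered here.

Several ingredients have precedents. Treating varieties over a base as
functions on it is the usual language of motivic integration, and was brought
to this subject in \cite{GP}. Our passage to the torus is a complex analogue
of the homomorphism of Curtis \cite{Cu} for finite reductive groups. The link
between the eigenvectors of a handle and the characters of finite groups is
studied by Gonz\'alez-Prieto, Hablicsek and Vogel \cite{GHV}. Our treatment of a
single commutator adapts classical arguments over finite fields: the use of
trace triples by Macbeath \cite{Mac}, and the count of points on Markoff-type
cubics by Carlitz \cite{Car} (see also \cite[Proposition 2.1]{CL}). No result
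of these papers is assumed.

Section \ref{sec:E} fixes the rules for calculating with E-polynomials in
families, and section \ref{sec:torus} contains the reduction to the torus. One
commutator is treated in section \ref{sec:one} and a product of $g$ commutators
in section \ref{sec:R}. In section \ref{sec:M} we take quotients and deduce
Theorems \ref{thm:g1} and \ref{thm:g2}.

\section{E-polynomials in families}\label{sec:E}

Varieties are complex, quasi-projective and possibly reducible, and fibre
products carry the reduced structure. The E-polynomial of $Z$ is
$e(Z)=\sum(-1)^kh^{i,j}(H^k_c(Z))u^iv^j$. We take the following standard facts
from mixed Hodge theory \cite{De,PS}.
\begin{itemize}
\item[(E1)] $e$ is additive for finite partitions into locally closed subsets
and multiplicative for products, and $e(\CC)=q$. It is therefore multiplicative
for Zariski locally trivial fibrations, and preserved by bijective morphisms.
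\item[(E2)] If a finite group $\Gamma$ acts on $Z$, then
$H^*_c(Z/\Gamma)=H^*_c(Z)^\Gamma$ as mixed Hodge structures.
\item[(E3)] If $Z\to S$ is smooth and proper with fibres $\PP^1$, then
$e(Z)=(q+1)e(S)$.
\end{itemize}
For (E3), reduce to smooth $S$ by (E1), apply the Leray--Hirsch theorem to the
first Chern class of the relative tangent bundle, and use Poincar\'e duality.

\subsection{Counts}
Put $K=\QQ(u,v)$. A \emph{count} on a variety $S$ is a finite formal sum
$\sum c_i\,(Z_i\to S)$ of morphisms, with $c_i\in K$. Two such sums are
identified if they give the same value of
 $$
 \sum c_i\,e(Z_i\times_SS')\qquad\text{for every morphism }S'\to S.
 $$
We write counts as functions of $s\in S$. The count defined by $Z\to S$ is
written $\#Z_s$, where $Z_s$ is the fibre, and the count defined by the
inclusion of a locally closed subset $U$ is written $\one_U$. Counts on a point
are just elements of $K$, with $\#Z=e(Z)$.

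Counts are \emph{multiplied} by taking fibre products. A morphism is
\emph{substituted} into a count by base change. A count is \emph{summed} along
the fibres of a morphism by composing with it, and we denote this operation by
$\sum$. All three operations respect the identification above, because fibre
products are associative. For the same reason they obey the rules for finite
sums: one may interchange summations, substitute under a summation, and pull
out a factor which does not involve the summation variable. By (E1), an
identity between counts can be checked on the pieces of a finite partition of
$S$ into locally closed subsets.

Thus we may argue as if counting finite sets, provided that the case
distinctions and bijections are algebraic in all the variables. This proviso
matters, because a count is not determined by its values at points. For
example, consider the counts on $\CC$ given by
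 $$
 \chi(a):=\#\{y\ |\ y^2=a\}-1,\qquad \varepsilon(t):=\chi(t^2-4).
 $$
The value of $\chi$ at any non-zero constant is $1$, but as a count it behaves
like a Legendre symbol.

\begin{lem}\label{lem:conic}
\begin{itemize}
\item[(i)] $\chi(0)=0$, $\chi(a^2)=1$ for $a\ne0$, and
$\chi(ab)=\chi(a)\chi(b)$.
\item[(ii)] $\sum_a\chi(a)=0$ and $\sum_t\varepsilon(t)=-1$.
\item[(iii)] For $d\neq0$, \
$\#\{(x,y)\ |\ x^2-dy^2=c\}=q-\chi(d)+q\chi(d)\one_{c=0}$.
\item[(iv)] $\#\{Y\in G\ |\ \tr Y=t\}=q^2+q\varepsilon(t)$. In particular
$e(G)=q^3-q$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Only the last formula, over $ab\ne0$, needs proof. Given a morphism
$(a,b):S'\to(\CC^*)^2$, let $Z\to S'$ be the $\ZZ_2\times\ZZ_2$-cover defined
by $x^2=a$, $y^2=b$. Let $e_0,\ldots,e_3$ be the E-polynomials of the four
isotypic parts of $H^*_c(Z)$, starting with the invariant one. By (E2),
$e(S')=e_0$, and the double covers of $S'$ obtained from the square roots of
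$a$, $b$, $ab$ have E-polynomials $e_0+e_1$, $e_0+e_2$, $e_0+e_3$. As
$e(Z)=e_0+e_1+e_2+e_3$, we get
$(1+\chi(a))(1+\chi(b))=1+\chi(a)+\chi(b)+\chi(ab)$.

(ii) The curves $y^2=a$ and $y^2=t^2-4$ are isomorphic to $\CC$ and $\CC^*$.

(iii) Over $c\ne0$ we have a family of smooth projective conics, contributing
$q+1$ by (E3), from which $1+\chi(d)$ points at infinity are removed. Over $c=0$
we have the origin, and the points with $y\ne0$, $(x/y)^2=d$. These give
$1+(q-1)(1+\chi(d))$.

(iv) Write $Y=\smat{a}{b}{c}{t-a}$. For given $a$, the equation $bc=-(a^2-ta+1)$
has $q-1+q\one_{a^2-ta+1=0}$ solutions. Now sum over $a$, noting that
$a^2-ta+1$ has $1+\varepsilon(t)$ roots.
\end{proof}

\section{Convolution on $\SL(2,\CC)$ and on a torus}\label{sec:torus}

A count $F$ on $G$ is \emph{invariant} if $F(PYP^{-1})=F(Y)$ on
$\GL(2,\CC)\times G$. The invariant counts form a commutative algebra under
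convolution,
 $$
 (F_1*F_2)(\xi)=\sum_{Y\in G}F_1(Y)F_2(Y^{-1}\xi).
 $$
The count that interests us is $N_g(\xi):=\#R_\xi$. It is invariant, its value
at a point $\xi$ is $e(R_\xi)$, and $N_g=N_1*\cdots*N_1$ with $g$ factors.

A non-central $Y\in G$ has a cyclic vector among $(1,0)$, $(0,1)$, $(1,1)$. So
it is conjugate to the companion matrix with the same trace, by a matrix
depending piecewise algebraically on $Y$. Hence an invariant count has a unique
expression
 \begin{equation}\label{eq:dec}
 F(Y)=c+f(\tr Y)+\zeta(Y),\qquad c\in K,\quad \sum_tf(t)=0,
 \end{equation}
where $f$ is a count on $\CC$ and $\zeta$ is a $K$-linear combination of
$\delta_+:=\one_{Y=\Id}$ and $\delta_-:=\one_{Y=-\Id}$.

\subsection{The torus}
Let $d$ be a variable in $\CC^*$, and put
 $$
 T:=\left\{\mat{x}{dy}{y}{x}\ \Big|\ x^2-dy^2=1\right\}\subset G,
 \qquad \sigma:=\chi(d).
 $$
Counts on $T$ are understood to depend on $d$ as well, and sums over $T$ are
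taken with $d$ as a parameter. We have $\sigma^2=1$. Moreover \emph{$1$ and
$\sigma$ are linearly independent over $K$}, since summing a relation
$a+b\sigma=0$ over $d$ gives $(q-1)a=0$. By Lemma \ref{lem:conic},
 \begin{equation}\label{eq:T}
 \#T=q-\sigma,\qquad \#\{w\in T\ |\ \tr w=t\}=1+\sigma\varepsilon(t).
 \end{equation}

\begin{lem}\label{lem:traces}
Let $\nu_\xi(s,t):=\#\{Y\in G\ |\ \tr Y=s,\ \tr(Y^{-1}\xi)=t\}$.
\begin{itemize}
\item[(i)] For $w\in T\setminus\{\pm\Id\}$,
 $$
 \nu_w(s,t)=q-\sigma+\sigma q\,\#\{Y\in T\ |\ \tr Y=s,\ \tr(Y^{-1}w)=t\}.
 $$
\item[(ii)] $\nu_{J_\pm}(s,t)=q+q\varepsilon(s)\one_{t=\pm s}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $w=\smat{x_0}{dy_0}{y_0}{x_0}$, so that $y_0\ne0$. Every $2\times2$
matrix is uniquely of the form
 $$
 Y=\mat{x}{dy}{y}{x}+\mat{x'}{-dy'}{y'}{-x'},\qquad
 \det Y=(x^2-dy^2)-(x'^2-dy'^2).
 $$
The two trace conditions read $2x=s$ and $2(xx_0-dyy_0)=t$, and they determine
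$x$ and $y$. What remains is the conic $x'^2-dy'^2=x^2-dy^2-1$. Its right hand
side vanishes precisely when the first summand of $Y$ lies in $T$, so Lemma
\ref{lem:conic}(iii) gives the result.

(ii) For $Y=\smat{a}{b}{c}{s-a}$, the second condition reads $c=\pm s-t$. If
$c\ne0$, then $a$ is free and determines $b$. If $c=0$, then $b$ is free and $a$
is a root of $a^2-sa+1$.
\end{proof}

\subsection{The reduction}
For $F$ as in \eqref{eq:dec}, define a count on $T$ by
 \begin{equation}\label{eq:def}
 F^T(w):=\sigma q\,f(\tr w)+\zeta(w).
 \end{equation}
The constant $c$ has been discarded, but it can be recovered from
 \begin{equation}\label{eq:mass}
 \sum_{Y\in G}F(Y)=(q^3-q)c+\sum_{w\in T}F^T(w).
 \end{equation}
Indeed, by Lemma \ref{lem:conic}(iv) and \eqref{eq:T}, the term $f$ contributes
$q\sum\varepsilon f$ to both sides.

\begin{prop}\label{prop:hom}
For invariant counts $F_1$ and $F_2$, we have $(F_1*F_2)^T=F_1^T*F_2^T$, where
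the second convolution is taken on the group $T$.
\end{prop}

\begin{proof}
If one factor is constant, so is $F_1*F_2$, and both sides vanish. If one factor
is $\delta_\pm$, both convolutions are translation by $\pm\Id$. So we may assume
that $F_i(Y)=f_i(\tr Y)$ with $\sum f_i=0$. Then $F_1^T*F_2^T=q^2k$, where
 $$
 k(w):=\sum_{Y\in T}f_1(\tr Y)f_2(\tr(Y^{-1}w)).
 $$
Write $(F_1*F_2)(\xi)=\sum_{s,t}f_1(s)f_2(t)\nu_\xi(s,t)$ in the form
$p(\tr\xi)+\zeta(\xi)$, with $\zeta$ supported on $\pm\Id$. We claim that
 \begin{equation}\label{eq:claim}
 \sigma q\,p(\tr w)+\zeta(w)=q^2k(w)\qquad\text{on }T.
 \end{equation}
Since $\sum f_i=0$, the terms of Lemma \ref{lem:traces} which do not depend on
$s,t$ contribute nothing. For $w\ne\pm\Id$, part (i) therefore gives
$p(\tr w)=\sigma qk(w)$, as required. For $w=\pm\Id$, we use in turn part (ii),
Lemma \ref{lem:conic}(iv) and \eqref{eq:T} to get
\begin{align*}
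 p(\pm2)&=\sum\nolimits_s q\varepsilon(s)\,f_1(s)f_2(\pm s),\\
 p(\pm2)+\zeta(\pm\Id)&=\sum\nolimits_s(q^2+q\varepsilon(s))\,f_1(s)f_2(\pm s),\\
 k(\pm\Id)&=\sum\nolimits_s(1+\sigma\varepsilon(s))\,f_1(s)f_2(\pm s),
\end{align*}
and \eqref{eq:claim} follows. Summing \eqref{eq:claim} over $T$ gives
 $$
 \sigma q\sum p+q\sum\varepsilon p+\zeta(\Id)+\zeta(-\Id)
 =q^2\Big(\sum\varepsilon f_1\Big)\Big(\sum\varepsilon f_2\Big).
 $$
Only the first term involves $\sigma$, so $\sum p=0$. The left hand side of
\eqref{eq:claim} is therefore $(F_1*F_2)^T$.
\end{proof}

\section{E-polynomials of the fibres of the commutator map}\label{sec:one}

\begin{prop}\label{prop:one}
We have $N_1(\Id)=(q+4)(q^3-q)$ and $N_1(-\Id)=q^3-q$. On
$G\setminus\{\pm\Id\}$ we have $N_1(\xi)=n(\tr\xi)$, where
 $$
 n(t)=q^3-\varepsilon(t)+3q^2\chi(t-2)-3q\chi(t+2)-2q^2\one_{t=2}.
 $$
\end{prop}

\begin{proof}
For $A,B\in G$ put $(x,y,z)=(\tr A,\tr B,\tr(B^{-1}A))$. The classical identity
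of Fricke says that
 $$
 \tr[A,B]=\kappa(x,y,z):=x^2+y^2+z^2-xyz-2.
 $$

\emph{Pairs with given traces.} Over $\kappa\ne2$, each triple $(x,y,z)$ comes
from $q^3-q$ pairs. Indeed, $A$ cannot be central. If $x\ne\pm2$, there are
$q^2+q\varepsilon(x)$ choices of $A$. Each is conjugate to
$\frac12\smat{x}{d}{1}{x}\in T$ with $d=x^2-4$, and leaves $q-\varepsilon(x)$
choices of $B$ by Lemma \ref{lem:traces}(i). The last term there is absent,
because commuting pairs have $\kappa=2$. If $x=\pm2$, there are $q^2-1$ choices
of $A$, and then $q$ choices of $B$ by Lemma \ref{lem:traces}(ii), because
$\kappa(\pm2,y,\pm y)=2$.

\emph{Triples with given $\kappa$.} The equation $\kappa=t$ can be written as
 $$
 (z-\tfrac12xy)^2-(x^2-4)(\tfrac12y)^2=t+2-x^2.
 $$
For $x\ne\pm2$, Lemma \ref{lem:conic}(iii) gives
$q-\varepsilon(x)+q\chi(t-2)\one_{x^2=t+2}$ solutions $(y,z)$. For $x=\pm2$ there
are $q+q\chi(t-2)$. Summing over $x$,
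 $$
 M(t):=\#\{\kappa=t\}=q^2+1+q\varepsilon(t)+3q\chi(t-2).
 $$
So $V(t):=\#\{(A,B)\ |\ \tr[A,B]=t\}$ equals $(q^3-q)M(t)$ for $t\ne2$. As
$\sum V=(q^3-q)^2$ and $\sum M=q^3$, it follows that
 $$
 V(2)=(q^3-q)(q^2-q+1),\qquad V(-2)=(q^3-q)(q^2+3q+1).
 $$

\emph{Central fibres.} We have $AB=-BA$ if and only if $x=y=z=0$. In one
direction, $A$, $B$ and $B^{-1}A$ are conjugate to their negatives; in the
other, $A^2=B^2=(BA)^2=-\Id$. Hence $N_1(-\Id)=q^3-q$. For $N_1(\Id)$ we sum the
centralisers of all $A$. The locus $x\ne\pm2$, the two Jordan classes and the
centre give
 $$
 \sum_{x\ne\pm2}(q^2+q\varepsilon(x))(q-\varepsilon(x))+2(q^2-1)\cdot2q
 +2(q^3-q)=(q+4)(q^3-q).
 $$

\emph{Other fibres.} By invariance, $N_1(\xi)=n(\tr\xi)$ away from $\pm\Id$ for
some count $n$. For $t\ne\pm2$ we have $V=(q^2+q\varepsilon)n$, so
$n=(q-\varepsilon)M$, which expands to the stated formula. Finally,
$V(\pm2)=(q^2-1)n(\pm2)+N_1(\pm\Id)$ gives $n(2)=q^3-2q^2-3q$ and
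$n(-2)=q^3+3q^2$, again as stated.
\end{proof}

\begin{rmk}
For $t\ne\pm2$, the four terms of $n(t)$ match the four terms of the Hodge
monodromy representation found in \cite[section 7]{LMN}.
\end{rmk}

\section{E-polynomials of the spaces of representations}\label{sec:R}

From now on we write $m=2g-1$ and
 $$
 a_+=\tfrac12(q+4^g-3),\quad b_+=\tfrac12(q+4^g-1),\quad
 a_-=2^m-1,\quad b_-=-2^m.
 $$

\begin{thm}\label{thm:R}
For every $g\ge1$,
\begin{align*}
 e(R_{\xi_\lambda})&=(q^3-q)^m+(q^2-1)^m+(4^g-2)(q^2-q)^m,\\
 e(R_{J_\pm})&=(q^3-q)^m+a_\pm(q^2-q)^m-b_\pm(q^2+q)^m,\\
 \frac{e(R_{\pm\Id})}{q^3-q}&=(q^3-q)^{m-1}+(q^2-1)^{m-1}
 +a_\pm(q^2-q)^{m-1}+b_\pm(q^2+q)^{m-1}.
\end{align*}
\end{thm}

\begin{proof}
\emph{Three idempotents.} Let $\theta(w):=\#\{Y\in T\ |\ Y^2=w\}-1$. Clearly
$\sum_T\theta=0$. Since squaring is a homomorphism of $T$, we have
$(1+\theta)*(1+\theta)=(q-\sigma)(1+\theta)$. Also $q-\sigma$ is invertible,
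because $(q-\sigma)(q+\sigma)=q^2-1$. It follows that
 $$
 \pi_1:=\frac1{q-\sigma},\qquad \pi_2:=\frac{\theta}{q-\sigma},\qquad
 \pi_3:=\delta_+-\pi_1-\pi_2
 $$
are orthogonal idempotents for convolution on $T$, with sums $1$, $0$, $0$.

By the Cayley--Hamilton theorem, the square roots of $w\ne-\Id$ are the matrices
$(w+\Id)/s$ with $s^2=\tr w+2$, and those of $-\Id$ are the elements of trace
zero. So $\theta(w)=\chi(\tr w+2)$ for $w\ne-\Id$, and $\theta(-\Id)=\sigma$. If
$w\ne\pm\Id$ has trace $t$, then $t^2-4=4dy^2$ with $y\ne0$, whence
$\varepsilon(t)=\sigma$ and $\chi(t-2)=\sigma\theta(w)$.

\emph{One handle.} By Proposition \ref{prop:one}, $\sum n=(q^2-1)^2$, so the
expression \eqref{eq:dec} for $N_1$ has $c=(q^2-1)^2/q$, $f=n-c$ and
 $$
 \zeta=(q^4+3q^3+q^2-q)\delta_+-(3q^2+q)\delta_-.
 $$
Substituting the values just found, separately for $w\ne\pm\Id$, $w=-\Id$ and
$w=\Id$, we see that
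 $$
 \sigma q\,n(\tr w)+\zeta(w)
 =\sigma q^4-q+3q^2(q-\sigma)\theta(w)+q^2(q-\sigma)^2\delta_+(w).
 $$
Subtracting $\sigma qc$ changes the constant term into
$(q-\sigma)(2\sigma q+1)$. Therefore
 \begin{equation}\label{eq:handle}
 N_1^T=(q^2-1)^2\,\pi_1+(q^2-\sigma q)^2\,(4\pi_2+\pi_3).
 \end{equation}

\emph{Several handles.} By Proposition \ref{prop:hom}, $N_g^T$ is the $g$-th
power of \eqref{eq:handle}, namely
\begin{align}
 N_g^T&=(q^2-1)^{2g}\,\pi_1+(q^2-\sigma q)^{2g}\,(4^g\pi_2+\pi_3)\notag\\
 &=(q+\sigma)(q^2-1)^m+q(q^2-\sigma q)^m\,\Phi,\label{eq:power}
\end{align}
where $\Phi:=(q-\sigma)\delta_++(4^g-1)\theta-1$. The sum of $N_g^T$ is
$(q^2-1)^{2g}$ and that of $N_g$ is $(q^3-q)^{2g}$. So, by \eqref{eq:mass}, the
constant in the expression \eqref{eq:dec} for $N_g$ is
 $$
 c_g=(q^3-q)^m-q^{-1}(q^2-1)^m.
 $$
It remains to compare \eqref{eq:power} with the definition \eqref{eq:def}.
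\begin{itemize}
\item Take $d=1$ and a point $w\in T$ conjugate to $\xi_\lambda$. Then
$\sigma=\theta(w)=1$ and $N_g^T(w)=q(e(R_{\xi_\lambda})-c_g)$. This gives the
first formula.
\item Take $w=\pm\Id$ and leave $d$ variable. Then
$N_g^T(w)=\sigma q(e(R_{J_\pm})-c_g)+e(R_{\pm\Id})-e(R_{J_\pm})$, so
 $$
 e(R_{\pm\Id})+(\sigma q-1)e(R_{J_\pm})
 =q\big(\sigma(q^3-q)^m+(q^2-1)^m+(q^2-\sigma q)^m\Phi(\pm\Id)\big).
 $$
As $1$ and $\sigma$ are linearly independent, this is an identity in
$K[\sigma]/(\sigma^2-1)$, and we may put $\sigma=1$ or $\sigma=-1$ in it. Then
$\Phi(\pm\Id)$ becomes $2a_\pm$ or $2b_\pm$ respectively. The difference of the
two equations is the second formula, and either of them then gives the third.
\qedhere
\end{itemize}
\end{proof}

\section{E-polynomials of the character varieties}\label{sec:M}

\begin{prop}\label{prop:M}
For every $g\ge1$,
 $$
 e(\cM_{J_\pm})=\frac{e(R_{J_\pm})}{q},\qquad
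 e(\cM_{\xi_\lambda})=\frac{e(R_{\xi_\lambda})}{q-1},\qquad
 e(\cM_{-\Id})=\frac{e(R_{-\Id})}{q^3-q},
 $$
 $$
 e(\cM_{\Id})=\frac{e(R_{\Id})}{q^3-q}-q^{m-1}\big((q-1)^m+4^g\big)
 +\frac q2\big((q+1)^m+(q-1)^m\big).
 $$
\end{prop}

\begin{proof}
The centraliser of a non-scalar $2\times2$ matrix is commutative. So
$\stab(\xi)$ acts freely on $R_\xi$ for $\xi\ne\Id$, and on the irreducible
tuples for $\xi=\Id$.

\emph{Jordan types.} Partition $R_{J_\pm}$ according to the first matrix
$\smat{a}{b}{c}{a'}$ of the tuple which does not commute with $J_+$, and
according to whether $c$ vanishes. Conjugation by $\smat{1}{s}{0}{1}$ sends $a$
to $a+sc$. When $c=0$, we have $a\ne a'$, and it sends $b$ to $b+s(a'-a)$. Each
piece is therefore the product of $\CC$ with a slice, given by $a=0$ if $c\ne0$
and by $b=0$ if $c=0$. These slices partition the orbit space.

\emph{Reductive stabilisers.} By Luna's theorem \cite{Lu}, the quotient map of
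an affine variety by a reductive group is an \'etale locally trivial principal
bundle over the locus of closed free orbits. This applies to the whole of
$R_{\xi_\lambda}$ and $R_{-\Id}$, where all orbits are free and hence closed,
and to the irreducible part of $R_{\Id}$. Principal bundles with connected
solvable group are Zariski locally trivial \cite{Se}, which settles the case
$\stab(\xi_\lambda)=\CC^*$. A principal $\PGL(2,\CC)$-bundle $Z\to S$ factors as
$Z\to Z/\mathcal B\to S$, with $\mathcal B$ a Borel subgroup. By (E3), it has
$e(Z)=q(q-1)(q+1)e(S)$. This settles $-\Id$, and shows that
 \begin{equation}\label{eq:id}
 e(\cM_{\Id})=\frac{e(R_{\Id})-e(R^{red})}{q^3-q}+e(\cM^{red}),
 \end{equation}
where $R^{red}\subset R_{\Id}$ is the set of reducible tuples and $\cM^{red}$ is
its image.

\emph{Reducibles.} For a variety $Z$ with an involution, let $e'(Z)$ be the
E-polynomial of the invariant part of $H^*_c(Z)$ minus that of the
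anti-invariant part. Like $e$, it is additive and multiplicative, and
$e(Z/\ZZ_2)=\frac12(e(Z)+e'(Z))$ by (E2). Inversion on $\CC^*$ has $e'=q+1$, and
the exchange of factors on $(\PP^1\times\PP^1)\setminus\Delta$, where $\Delta$
is the diagonal, has $e'=(q^2+1)-(q+1)=q^2-q$. Points of $\cM^{red}$ are
represented by diagonal tuples, uniquely up to simultaneous inversion, so
 $$
 e(\cM^{red})=\tfrac12\big((q-1)^{2g}+(q+1)^{2g}\big).
 $$

Let $L$ be the variety of pairs formed by a tuple in $R_{\Id}$ and a line which
it preserves. It is a Zariski locally trivial bundle over $\PP^1$. The fibre
consists of the tuples $A_i=\smat{\alpha_i}{x_i}{0}{1/\alpha_i}$,
$B_i=\smat{\beta_i}{y_i}{0}{1/\beta_i}$ with
 $$
 \sum_{i=1}^g\big((\alpha_i^2-1)\beta_iy_i-(\beta_i^2-1)\alpha_ix_i\big)=0.
 $$
This linear equation in the $x_i,y_i$ is non-trivial unless all
$\alpha_i,\beta_i$ are $\pm1$. Thus
 $$
 e(L)=(q+1)\big(((q-1)^{2g}-4^g)q^m+4^gq^{2g}\big)
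 =(q^3-q)\,q^{m-1}\big((q-1)^m+4^g\big).
 $$
The projection $L\to R^{red}$ has fibre $\PP^1$ over the $4^g$ central tuples,
is two-to-one over the other diagonalisable tuples, and is bijective elsewhere.
The two-to-one part is the quotient of
 $$
 D=\big((\PP^1\times\PP^1)\setminus\Delta\big)\times
 \big((\CC^*)^{2g}\setminus\{\pm1\}^{2g}\big)
 $$
by the involution which exchanges the eigenlines and inverts the eigenvalues.
Hence
\begin{align*}
 e(L)-e(R^{red})&=4^gq+\tfrac12\big(e(D)-e'(D)\big)\\
 &=4^gq+\tfrac12(q^2+q)\big((q-1)^{2g}-4^g\big)
   -\tfrac12(q^2-q)\big((q+1)^{2g}-4^g\big)\\
 &=\tfrac12(q^3-q)\big((q-1)^m-(q+1)^m\big).
\end{align*}
Substituting into \eqref{eq:id} gives the last formula.
\end{proof}

Theorem \ref{thm:R} and Proposition \ref{prop:M} together give $e(\cM_\xi)$ for
all $g$ and all $\xi$, and it only remains to specialise.

\begin{proof}[Proof of Theorem \ref{thm:g1}]
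With $m=1$ we obtain
\begin{align*}
 e(\cM_{\Id})&=(q+4)-(q+3)+q^2,\\
 e(\cM_{-\Id})&=1+1+1-2,\\
 e(\cM_{J_+})&=(q^2-1)+\tfrac12(q+1)(q-1)-\tfrac12(q+3)(q+1),\\
 e(\cM_{J_-})&=(q^2-1)+(q-1)+2(q+1),\\
 e(\cM_{\xi_\lambda})&=(q^2+q)+(q+1)+2q,
\end{align*}
and these are the stated polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g2}]
With $m=3$ we obtain
\begin{align*}
 e(\cM_{\Id})&=(q^6+q^5+13q^4+3q^3+13q^2+1)-q^2\big((q-1)^3+16\big)+q^4+3q^2,\\
 e(\cM_{-\Id})&=(q^2+1)(q^2-1)^2+7q^2(q-1)^2-8q^2(q+1)^2,\\
 e(\cM_{J_+})&=q^2\big((q^2-1)^3+\tfrac12(q+13)(q-1)^3-\tfrac12(q+15)(q+1)^3\big),\\
 e(\cM_{J_-})&=q^2\big((q^2-1)^3+7(q-1)^3+8(q+1)^3\big),\\
 e(\cM_{\xi_\lambda})&=(q-1)^2\big((q^3+1)(q+1)^3+14q^3\big),
\end{align*}
and expanding completes the proof.
\end{proof}

\begin{rmk}
Hausel's relation $e(\cM_{J_-})+(q+1)e(\cM_{-\Id})=e(\cM_{\xi_\lambda})$ was
checked from the explicit formulae in \cite{LMN} for $g\le2$, and in \cite{MM}
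for all $g$. The torus shows where it comes from. For $d=1$, the count $N_g^T$
has the same value at every point other than $\Id$. Comparing $-\Id$ with a point
conjugate to $\xi_\lambda$ gives
$e(R_{-\Id})+(q-1)e(R_{J_-})=q\,e(R_{\xi_\lambda})$, which is the relation
multiplied by $q(q-1)$.
\end{rmk}

\end{document}
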